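\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\P{{\mathbb{P}}}
\def\K{{\mathbb{K}}}
\def\kK{{\mathcal{K}}}
\def\T{{\underline{T}}}
\def\X{{\underline{X}}}
\def\Y{{\underline{Y}}}
\def\F{{\underline{F}}}
\def\H{{\underline{H}}}
\def\u{{\underline{u}}}
\def\C{{\mathrm{C}}}
\def\V{{\mathrm{V}}}
\def\ev{{\mathrm{ev}}}

\begin{document}
\title{Curves parameterizable by conics via linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cortadellas Ben\'itez and D'Andrea proved that plane curves parameterizable by conics are quadratic transforms of monoid curves, and found minimal generators for the defining ideal of the Rees Algebra of their parameterizations. We give short proofs of both results, in any characteristic. The quadratic transformation and its inverse are read off from one pair of bilinear equations. The generators come from two substitutions and a count of dimensions.
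\end{abstract}
\maketitle

\section{Parameterizations with an inverse of degree two}\label{uno}

This note is about rational plane curves on which the parameter is a quotient of two quadratic forms. The ground field $\K$ is algebraically closed, of any characteristic, and all curves are irreducible. We write $\T=(T_1,T_2)$, $\X=(X_1,X_2,X_3)$, and
\[
R=\K[\T],\qquad A=\K[\X],\qquad S=\K[\T,\X].
\]
The ring $S$ is bigraded, and $S_{i,j}$ consists of the forms of degree $i$ in $\T$ and $j$ in $\X$. Pieces of negative degree are zero.

Let $\C\subset\P^2$ be a curve with irreducible equation $E\in A_d$, and let $\F=(F_1,F_2)$ be a pair of coprime forms in $A_\nu$. Following \cite{CD13}, we call $\C$ \emph{parameterizable by $\F$} if $(F_1:F_2)$ restricts to a birational map $\C\dashrightarrow\P^1$. For $\nu=1$ and $\nu=2$ one speaks of curves parameterizable \emph{by lines} (or \emph{monoid curves}) and \emph{by conics}. The inverse map $\phi:\P^1\to\C$ is given by a triple $\u=(u_1,u_2,u_3)$ of forms in $R_d$ with no common factor, and
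\begin{equation}\label{inverse}
F_1(\u)=w\,T_1,\qquad F_2(\u)=w\,T_2\qquad\text{for some nonzero } w\in R.
\end{equation}
The pencil spanned by $\F$ is recorded in the polynomial
\[
G:=T_1F_2(\X)-T_2F_1(\X).
\]

The defining ideal $\kK\subset S$ of the Rees Algebra of $\langle u_1,u_2,u_3\rangle$ is the bihomogeneous ideal whose piece $\kK_{i,j}$ is the kernel of
\[
\ev_{i,j}:S_{i,j}\to R_{i+dj},\qquad P(\T,\X)\mapsto P(\T,\u).
\]
Its elements are the \emph{moving curves} that follow $\phi$; see \cite{Cox08}. The moving lines $\kK_{*,1}$ are the syzygies of $\u$. By the Hilbert--Burch theorem they form a free $R$-module with a basis $p,q$ of $\T$-degrees $\mu$ and $d-\mu$, where $\mu\le d/2$. This is called a \emph{$\mu$-basis} \cite{CSC98}.

Generators of $\kK$ for monoid curves were obtained in \cite{CHW08,Bus09,CD10}. The case of conics was settled by Cortadellas Ben\'itez and D'Andrea, whose main results are a geometric characterization of these curves \cite[Theorem 3.8]{CD13} and a list of minimal generators of $\kK$ \cite[Theorems 5.3 and 5.5]{CD13}. Later work treats the case $\mu=2$ \cite{CD14}, and the part of $\kK$ of large $\T$-degree for wider classes of ideals \cite{KPU13,Mad15}. We know of no proof of the theorems on conics other than the original one.

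That proof obtains the characterization from the five normal forms of a pencil of conics and from estimates of intersection multiplicities. For the generators it uses the description of $\kK$ as a saturation \cite[Proposition 3.6]{BJ03} and a theorem on moving conics \cite[Theorem 5.4]{SGD97}, and it treats odd and even $d$ in two separate theorems. We need none of these tools. Apart from textbook facts we quote only the existence of a $\mu$-basis, which enters the statement itself.

Several ideas are taken from \cite{CD13}: the substitution $\T\mapsto\F$, the descent on the $\T$-degree by setting $T_1=0$, and the comparison of bidegrees that gives minimality. The new point is that a single rank computation, that of $\ev_{m,1}$ for $m=\lfloor(d-1)/2\rfloor$, produces the moving lines needed for the descent. On the geometric side, one determinantal formula replaces the classification of pencils.

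Section \ref{geometry} proves the characterization (Theorem \ref{geo}). Section \ref{tools} contains two lemmas on $\kK$, and Section \ref{Rees} deduces the minimal generators from them (Theorem \ref{main}). These two sections do not use Section \ref{geometry}. We close in Section \ref{conclu} with a question on inverses of higher degree.

\section{The geometry of a pencil of conics}\label{geometry}

In this section $\nu=2$, and $\Y=(Y_1,Y_2,Y_3)$ are coordinates on a second plane. A \emph{quadratic transformation} is a birational map $\P^2\dashrightarrow\P^2$ given by three quadratic forms with no common factor.

\subsection{Completing the pencil}
The following is \cite[Proposition 3.2]{CD13}. We invert the map by the classical device of reading bilinear equations in two ways, known in algebra as the Jacobian dual method \cite{RS01,DHS12}.

\begin{proposition}\label{quadratic}
Suppose that $G$ defines a nondegenerate conic over $\overline{\K(\T)}$. Then there is $F_3\in A_2$ such that $\Lambda=(F_1:F_2:F_3)$ and its inverse are quadratic transformations.
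\end{proposition}

\begin{proof}
The set $\V(F_1,F_2)\subset\P^2$ is finite and nonempty, and we may assume that it contains $(0:0:1)$. Then there are linear forms $a_1,a_2,b_1,b_2\in A$ with
\[
F_1=a_1X_1+a_2X_2,\qquad F_2=b_1X_1+b_2X_2.
\]
Put $F_3:=a_1b_2-a_2b_1$, so that $(F_1,F_2,F_3)$ is the cross product of the rows of
\[
M(\X):=\begin{pmatrix}-b_2&a_2&X_1\\ b_1&-a_1&X_2\end{pmatrix}.
\]
Viewing $\X$ and $\Y$ as columns, define a $2\times3$ matrix $N(\Y)$ of linear forms by
\[
M(\X)\,\Y=N(\Y)\,\X.
\]
Let $\H=(H_1,H_2,H_3)$ be the cross product of the rows of $N(\Y)$. The $H_r$ are quadratic forms, and $\H(0,0,1)=(0,0,1)$. Set $\Gamma:=(H_1:H_2:H_3)$.

We have $M(\H)\,\Y=N(\Y)\,\H=0$. Hence the cross product of the rows of $M(\H)$ is proportional to $\Y$:
\[
\big(F_1(\H),F_2(\H),F_3(\H)\big)=\lambda\,\Y,\qquad \lambda\in\K(\Y).
\]
Suppose $\lambda=0$. Then $\Gamma$ takes values in the finite set $\V(F_1,F_2)$, so it is constant, equal to $(0:0:1)$. Now $N(\Y)\,\H=0$ says that the last column of $N$ vanishes. In other words, the two entries of $M(\X)\,\Y$ do not involve $X_3$. Then neither does
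\[
(-X_2,\,X_1)\,M(\X)\,\Y=Y_1F_2-Y_2F_1,
\]
and the conic $G=0$ is degenerate, against the hypothesis.

So $\lambda\ne0$ and $\Lambda\circ\Gamma$ is the identity. Thus $\Gamma$ is dominant and induces a surjection of function fields, that is, $\Gamma$ is birational with inverse $\Lambda$. As $F_1,F_2$ are coprime, $\Lambda$ is not linear. Hence $\Gamma$ is not linear either, and the $H_r$ have no common factor.
\end{proof}

\subsection{Passing to monoid curves}

\begin{theorem}\label{geo}
Let $\Lambda=(F_1:F_2:F_3)$ be any quadratic transformation with $F_1,F_2$ coprime, for instance the one in Proposition \ref{quadratic}. Let $\C$ be a curve of degree at least $3$. Then $\C_0:=\overline{\Lambda(\C)}$ is a curve of some degree $e\ge2$, and the following are equivalent:
\begin{enumerate}
\item $\C$ is parameterizable by $(F_1,F_2)$;
\item $\C_0$ is parameterizable by the lines $(Y_1,Y_2)$;
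\item $\C_0$ has multiplicity $e-1$ at $(0:0:1)$.
\end{enumerate}
In that case $\C_0$ is smooth away from $(0:0:1)$.
\end{theorem}

\begin{proof}
No conic contains $\C$, so no line contains $\C_0$. Hence $\C_0$ is a curve of degree $e\geq2$. Identify the function fields of the two planes through $\Lambda$. The local ring of $\P^2$ along $\C$ dominates the local ring along $\C_0$. Both are discrete valuation rings of the same field, so they are equal. Their residue fields $\K(\C)$ and $\K(\C_0)$ are therefore equal too, and $F_1/F_2$ corresponds to $t:=Y_1/Y_2$. This proves that (1) and (2) are equivalent.

Let $E_0$ be the irreducible equation of $\C_0$ and $r$ its degree in $Y_3$. The multiplicity of $\C_0$ at $(0:0:1)$ is $e-r$, and $r\ge1$ because $\C_0$ is not a line. By Gauss's lemma $E_0(t,1,Y_3)$ is irreducible over $\K(t)$, so $[\K(\C_0):\K(t)]=r$. Thus (2) and (3) both say that $r=1$. In that case $E_0=b(Y_1,Y_2)-a(Y_1,Y_2)Y_3$ with $a,b$ coprime. A singular point satisfies $a=b=0$, and so it is $(0:0:1)$.
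\end{proof}

\begin{remark}
In \cite[Theorem 3.8]{CD13} the condition on $\C_0$ is that it be parameterizable by lines with $(0:0:1)$ as its only singular point. For $e\ge3$ this is (3). For $e=2$, which does occur (take $k=2$ in Example \ref{ex}), the curve $\C_0$ is smooth. The condition must then be read as (3), and this is how it is used in the proof given there.
\end{remark}

\section{Two substitutions in the Rees ideal}\label{tools}

Here $\C$ is parameterizable by a pair $\F$ of any degree $\nu$. The first substitution is the $A$-algebra map
\[
\sigma:S\to A,\qquad \sigma(P):=P(F_1,F_2,\X),
\]
which sends $S_{i,j}$ to $A_{\nu i+j}$. The next lemma is in substance \cite[Proposition 4.1 and Lemma 4.2]{CD13}.

\begin{lemma}\label{sigma}
Let $P\in S_{i,j}$.
\begin{enumerate}
\item $\sigma(P)=0$ if and only if $G$ divides $P$.
\item $P\in\kK$ if and only if $E$ divides $\sigma(P)$.
\end{enumerate}
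In particular, $\sigma/E$ is a linear map $\kK_{i,j}\to A_{\nu i+j-d}$ with kernel $G\,S_{i-1,j-\nu}$.
\end{lemma}

\begin{proof}
(1) A binary form over $\K(\X)$ vanishes at $(F_1:F_2)$ exactly when it is divisible by $G$. Since $F_1,F_2$ are coprime, Gauss's lemma shows that the division takes place in $S$.

(2) By \eqref{inverse} we have $\sigma(P)(\u)=w^iP(\T,\u)$. A form in $A$ vanishes at $\u$ exactly when it is a multiple of $E$.
\end{proof}

The second substitution is $T_1=0$. It is used in the proof of \cite[Theorem 4.6]{CD13} together with the saturation theorem. We use instead the fact that the ideal of a point is generated by linear forms.

\begin{lemma}\label{descent}
Suppose that $\ev_{m,1}$ is surjective for some $m\ge0$. Then
\[
\kK_{i,j}\subset\langle\kK_{m+1,1}\rangle+T_1\,\kK_{i-1,j}\qquad\text{for all } i>m.
\]
\end{lemma}

\begin{proof}
Let $\ell_1,\ell_2\in A_1$ generate the ideal of the point $\phi(0:1)$. Then $T_1$ divides $\ell_r(\u)$, so $T_2^{m+1}\ell_r(\u)/T_1\in R_{m+d}$. By hypothesis this form equals $N_r(\T,\u)$ for some $N_r\in S_{m,1}$. Hence
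\[
L_r:=T_2^{m+1}\ell_r-T_1N_r\in\kK_{m+1,1},\qquad r=1,2.
\]
Let $P\in\kK_{i,j}$ with $i>m$. The form $P(0,1,\X)$ vanishes at $\phi(0:1)$, so it equals $h_1\ell_1+h_2\ell_2$ with $h_1,h_2\in A_{j-1}$. Then
\[
P-T_2^{\,i-m-1}(h_1L_1+h_2L_2)\in\kK_{i,j}
\]
vanishes at $T_1=0$. It is therefore $T_1P'$ with $P'\in S_{i-1,j}$, and $P'(\T,\u)=0$ because $R$ is a domain.
\end{proof}

\section{Minimal generators in the case of conics}\label{Rees}

From now on $\nu=2$ and $d\ge3$. We set
\[
m:=\left\lfloor\frac{d-1}{2}\right\rfloor\ge1,
\]
so that $d$ is $2m+1$ or $2m+2$.

\subsection{Counting dimensions}

\begin{proposition}\label{count}
With this notation:
\begin{enumerate}
\item $\mu=\lfloor d/2\rfloor$ and $d-\mu=m+1$;
\item $\ev_{m,1}$ is surjective;
\item for each $i=0,\dots,m$ there is $P_i\in\kK_{i,d-2i}$ with $\sigma(P_i)=E$.
\end{enumerate}
\end{proposition}

\begin{proof}
The polynomial $G$ is quadratic in $\X$, so Lemma \ref{sigma} gives an injection
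\begin{equation}\label{inj}
\sigma/E:\ \kK_{i,1}\hookrightarrow A_{2i+1-d}.
\end{equation}
Taking $i=\mu$ we get $2\mu+1\ge d$, and (1) follows from $\mu\le d/2$.

Now take $i=m$. The space $A_{2m+1-d}$ is $\K$ for odd $d$ and $0$ for even $d$. In both cases
\[
\dim\kK_{m,1}\le 2m+2-d=3(m+1)-(m+d+1)=\dim S_{m,1}-\dim R_{m+d}.
\]
As $\kK_{m,1}$ is the kernel of $\ev_{m,1}:S_{m,1}\to R_{m+d}$, equality holds and this map is surjective. This proves (2).

For odd $d$ we have just seen that $\dim\kK_{m,1}=1$, so \eqref{inj} provides $P_m$. For $d=2m+2$ we have
\[
\dim\kK_{m,2}\ge\dim S_{m,2}-\dim R_{m+2d}=6(m+1)-5(m+1)=m+1.
\]
The kernel $G\,R_{m-1}$ of $\sigma/E:\kK_{m,2}\to\K$ has dimension only $m$, so $P_m$ exists in this case too.

Finally, given $P_i$ with $i\ge1$, write $P_i=T_1U+T_2V$ with $U,V\in S_{i-1,d-2i}$, and put
\begin{equation}\label{down}
P_{i-1}:=F_1U+F_2V.
\end{equation}
Then $\sigma(P_{i-1})=\sigma(P_i)=E$, and $P_{i-1}\in\kK$ by Lemma \ref{sigma}.
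\end{proof}

The recursion \eqref{down} is the one in \cite[Section 5]{CD13}. It goes back to the Sylvester forms of \cite{CHW08,CD10}, and is called birational downgrading in \cite{HS14}. Note that $P_0=E$. For odd $d$, the element $p$ of a $\mu$-basis spans $\kK_{m,1}$, so it is a nonzero scalar multiple of $P_m$.

\subsection{The generators}

\begin{theorem}\label{main}
Let $p,q$ be any $\mu$-basis, and let $P_i\in S_{i,d-2i}$, for $0\le i\le m$, be any forms with $\sigma(P_i)=E$. Then $\kK$ is minimally generated by the $\lfloor d/2\rfloor+3$ forms
\[
\begin{array}{ll}
G,\ P_0,\dots,P_m,\ q&\quad\text{if $d$ is odd},\\[2pt]
G,\ P_0,\dots,P_m,\ p,\ q&\quad\text{if $d$ is even}.
\end{array}
\]
\end{theorem}

\begin{proof}
Let $J$ be the ideal generated by the list. It is contained in $\kK$ by Lemma \ref{sigma}. It contains $p$ and $q$, and hence all of $\kK_{*,1}$. We show by induction on $i$ that every $P\in\kK_{i,j}$ lies in $J$.

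Suppose $i\le m$. By Lemma \ref{sigma}(2), $\sigma(P)=hE$ with $h\in A_{2i+j-d}$. Then $P-hP_i$ belongs to $S_{i,j}$ and is killed by $\sigma$, so it is a multiple of $G$. Thus $P\in J$. If $i>m$, Proposition \ref{count}(2) and Lemma \ref{descent} give $P\in J+T_1\kK_{i-1,j}$, and the induction applies. So $J=\kK$.

For minimality, suppose that a member of the list is a combination of the others. We may keep only those whose degrees in $\T$ and in $\X$ are both at most its own. There are three cases.
\begin{itemize}
\item The member is a moving line of $\T$-degree $m+1$. The only members linear in $\X$ are $p$ and $q$, up to scalars, and neither is a multiple of the other.
\item The member is $P_i$. Any other $P_l$ has larger degree in $\T$ or in $\X$, and $m+1>i$. So $P_i$ is a multiple of $G$, which contradicts $\sigma(P_i)=E$.
\item The member is $G$, of bidegree $(1,2)$. Since $m+1\geq2$ and $P_0$ has degree $d\geq3$ in $\X$, we get $G=hP_1$ with $h\in A$. Applying $\sigma$ gives $hE=0$, and so $G=0$, which is false.\qedhere
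\end{itemize}
\end{proof}

For $d=2k+1$ this is \cite[Theorem 5.3]{CD13}, with $m=k$. For $d=2k$ it is \cite[Theorem 5.5]{CD13}, with $m=k-1$ and with $P_m$ the moving conic called $Q$ there. Every choice of generators allowed in those theorems satisfies the hypotheses above, up to nonzero scalars.

\begin{example}\label{ex}
We take a family from \cite[\S2.2.1]{CD13}. For $k\geq2$ let
\[
\F=(X_1^2,\ X_2^2-X_1X_3),\qquad \u=(T_1^{2k},\ T_1^kT_2^k,\ T_2^{2k}-T_1^{2k-1}T_2).
\]
Here $d=2k$, $w=T_1^{4k-1}$ and $E=X_1X_2F_1^{k-1}-F_2^k$. With $(a_1,a_2)=(X_1,0)$ and $(b_1,b_2)=(-X_3,X_2)$, Proposition \ref{quadratic} gives
\[
F_3=X_1X_2,\qquad \H=(Y_1^2,\ Y_1Y_3,\ Y_3^2-Y_1Y_2),
\]
and $\C_0$ is the monoid curve $Y_2^k=Y_1^{k-1}Y_3$. By Theorem \ref{main}, $\kK$ is minimally generated by $G$ together with
\[
P_i=T_1^iX_1X_2F_1^{k-1-i}-T_2^iF_2^{k-i}\qquad(0\le i\le k-1)
\]
and the $\mu$-basis
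\[
p=T_2^kX_1-T_1^kX_2,\qquad q=T_1^{k-1}T_2X_1-T_2^kX_2+T_1^kX_3.
\]
\end{example}

\section{Conclusions and an open problem}\label{conclu}

The proof shows why conics are special. Lemma \ref{sigma} disposes of the $\T$-degrees $i$ for which $E\in\langle F_1,F_2\rangle^i$, and this requires $i\le d/\nu$. Lemma \ref{descent} disposes of the $\T$-degrees above $m$ when $\ev_{m,1}$ is surjective, and this requires $m\ge(d-2)/2$. For $\nu=2$ the two ranges cover all degrees, by Proposition \ref{count}. For $\nu\ge3$ and large $d$ there is a gap between them.

In any $\T$-degree $i$, Lemma \ref{sigma} identifies $\kK_{i,*}/G\,S_{i-1,*}$ with the ideal $\langle F_1,F_2\rangle^i:E$ of $A$. Describing the generators for curves parameterizable by cubics, a problem raised in \cite[Section 6]{CD13}, thus calls for an understanding of these ideals inside the gap. We leave this open.

\end{document}
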